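\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{A Short Proof of the Universality of\\
Fedosov's Construction for Star Products of Wick Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cc}[1]{\bar{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\W}{\mathcal W}
\newcommand{\WL}{\mathcal W\otimes\Lambda}
\newcommand{\J}{\mathcal J}
\newcommand{\Jb}{\overline{\mathcal J}}
\newcommand{\ZZ}{\nu Z^{1,1}[[\nu]]}
\renewcommand{\labelenumi}{\roman{enumi}.)}
\newenvironment{PROOF}{\par\noindent{\sc Proof:}}{\hspace*{\fill}$\square$\par\medskip}
\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{PROPOSITION}[LEMMA]{Proposition}
\newtheorem{THEOREM}[LEMMA]{Theorem}
\newtheorem{DEFINITION}[LEMMA]{Definition}
\newtheorem{DEDUCTION}[LEMMA]{Deduction}

\begin{document}
\maketitle

\begin{abstract}
Neumaier proved that Fedosov's construction with the fibrewise Wick
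product yields every star product of Wick type on a pseudo-K\"ahler
manifold $(M,\omega,I)$, and that the product built from a formal
closed $(1,1)$-form $\Omega$ has Karabegov's characterizing form
$\omega+\Omega$. We give a short and self-contained proof. One lemma
on one-sided ideals shows that the Fedosov products are of Wick type,
and the same lemma reads off their characterizing form from a single
component of Fedosov's equation. An induction on the order in the
formal parameter then shows that there are no other star products of
Wick type. Karabegov's classification is not used. It follows from the
argument, as does the independence of the product from Fedosov's
normalization condition.
\end{abstract}

\tableofcontents

\section{Introduction}

Star products \cite{BFFLS} that separate the holomorphic from the
anti-holomorphic variables have two standard descriptions. Karabegov
\cite{Kar96} constructed them chart by chart and classified them by a
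formal deformation $K(\star)$ of the pseudo-K\"ahler form $\omega$.
Bordemann and Waldmann \cite{BW} obtained one of them globally, by
running Fedosov's construction \cite{Fed94,Fed96} with the fibrewise
Wick product, and Karabegov \cite{Kar99} showed that it corresponds to
the undeformed form. Neumaier \cite[Thm.~6.7]{Neu} proved that the two
descriptions agree in general. If a formal closed $(1,1)$-form $\Omega$
is added to Fedosov's equation, then $\Omega\mapsto\ast_\Omega$ is a
bijection onto the star products of Wick type, with inverse
$\star\mapsto K(\star)-\omega$.

The proof in \cite{Neu} splits Fedosov's operators according to type,
derives separate recursions for the projected Taylor series, and
computes $K(\ast_\Omega)$ from a formula for the Lie derivative. It
takes the existence of $K(\star)$ from \cite{Kar96} and uses the
Hochschild--Kostant--Rosenberg theorem to show that $K(\star)$
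determines $\star$. Independence of the normalization condition
requires, in addition, the construction of an equivalence
transformation. Chan, Leung and Li \cite{CLL} later reached
universality by another route. They build a special solution of
Fedosov's equation from Kapranov's $L_\infty$ structure and compute its
characterizing form, again relying on Karabegov's theory.

Our purpose is to prove the whole theorem without any of these tools.
The proof consists of Lemma~\ref{IdealLem},
Proposition~\ref{FormProp}, Lemma~\ref{DiffLem} and an induction. From
outside it needs only the Dolbeault lemma and the elementary identities
(\ref{HodgeEq}) and (\ref{BasicEq}) that underlie Fedosov's
construction. Two observations make it short. First, a section $a$ can
replace the Taylor series of its constant term in the formula for the
star product as soon as it is flat modulo a one-sided ideal. Fedosov's
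equation says that the components of the connection form itself are
such sections, up to scalars. Second, the first order in which a given
$\star$ differs from $\ast_\Omega$ is the first order in which certain
canonical commutation relations fail for $\star$, and this failure
depends on $\Omega$ in an explicit affine way. So one can solve for
$\Omega$ directly, without knowing beforehand that $K(\star)$ exists.

Several ingredients have precedents. One-sided ideals of the Wick
algebra and the mixed component of the curvature are used in
\cite{Kar99}, for $\Omega=0$, by way of a Fock bundle and an auxiliary
product on it. Pol'shin \cite{Pol} uses the stability of an ideal like
our $\J$ under Fedosov's recursions to obtain adapted star products and
separation of variables. The first assertion of Lemma~\ref{IdealLem} is
contained in \cite[Lemma~4.1]{Neu}, which builds on \cite{BW}. The
section $u_k-\gamma_k$ below projects to the element $A_k$ of
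\cite[Prop.~6.3]{Neu}. That two star products of Wick type first differ
by a tensor of type $(1,1)$ is shown, by other means, in the proof of
\cite[Thm.~5.2]{Neu}. Finally, correcting a star product order by order
by closed two-forms is the familiar method of the classification up to
equivalence \cite{BCG,GR}.

Sections \ref{NotSec} and \ref{FedSec} fix the definitions and recall
the construction. Section~\ref{FormSec} computes the characterizing
form of the Fedosov products, and Section~\ref{UnivSec} proves the main
result, Theorem~\ref{MainThm}. So that nothing has to be quoted from
\cite{Neu}, Appendix~\ref{FedApp} reproduces Fedosov's existence
argument in the form we need.

\medskip\noindent
{\bf Conventions:} Functions and forms are smooth and complex-valued,
and repeated indices are summed. A \emph{chart} is a holomorphic chart
whose image is a polydisc. Signs agree with those of \cite{Neu}.

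\section{Notation and Definitions}\label{NotSec}

Let $(M,\omega,I)$ be a pseudo-K\"ahler manifold with Levi-Civita
connection $\nabla$. In a chart put $Z_k=\partial/\partial z^k$ and
$\cc Z_l=\partial/\partial\cc z^l$, and write a $(1,1)$-form as
$\beta=\beta_{k\cc l}\,\dd z^k\wedge\dd\cc z^l$ with
$\beta_{k\cc l}=\beta(Z_k,\cc Z_l)$. Define $\omega^{k\cc l}$ by
$\omega^{j\cc l}\omega_{k\cc l}=\delta^j_k$. (In the notation of
\cite{Neu}, $\omega_{k\cc l}=\frac{\mathrm i}{2}g_{k\cc l}$.) The
Poisson bracket and the Hamiltonian vector fields are given by
\begin{equation}\label{PoissonEq}
\{f,g\}=X_fg=\omega^{k\cc l}\,(Z_kf\,\cc Z_lg-\cc Z_lf\,Z_kg).
\end{equation}
We denote the space of closed $(1,1)$-forms on $M$ by $Z^{1,1}$.

A star product is an associative $\mathbb C[[\nu]]$-bilinear product
$f\star g=fg+\sum_{p\ge1}\nu^pC_p(f,g)$ on $C^\infty(M)[[\nu]]$, with
bidifferential operators $C_p$, whose commutator is
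$[f,g]_\star=\nu\{f,g\}+O(\nu^2)$. It restricts to every open subset of
$M$.

\begin{DEFINITION}
A star product is of Wick type if $f\star h=fh$ and
$\cc h\star f=\cc hf$ for all local functions $f$ and all local
holomorphic functions $h$.
\end{DEFINITION}

Let $K$ be a formal series of closed $(1,1)$-forms. Then
$\cc Z_nK_{k\cc l}=\cc Z_lK_{k\cc n}$, so by the Dolbeault lemma every
chart carries formal functions $u_k$ with
\begin{equation}\label{MomEq}
\cc Z_lu_k=K_{k\cc l},\qquad\text{that is,}\qquad
K=-\cc\partial(u_k\,\dd z^k).
\end{equation}
We call them \emph{momenta} for $K$. They are unique up to adding
formal holomorphic functions.

\begin{DEFINITION}[Karabegov]
A star product $\star$ of Wick type has the characterizing form
$K(\star)=K$ if in every chart the momenta for $K$ satisfy
\begin{equation}\label{CCREq}
[z^j,u_k]_\star=\nu\delta^j_k .
\end{equation}
\end{DEFINITION}

Holomorphic functions $\star$-commute with the $z^j$, so the choice of
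momenta is irrelevant. Conversely, if $w=\sum\nu^pw_p$ commutes with
all $z^j$ and $w_0,\dots,w_{p-1}$ are holomorphic, then
$\omega^{j\cc l}\cc Z_lw_p=\{z^j,w_p\}=0$, so $w_p$ is holomorphic as
well. Hence any two solutions of (\ref{CCREq}) give the same form
$-\cc\partial(u_k\,\dd z^k)$, and $\star$ has at most one
characterizing form. We do not assume that it has one.

\section{Fedosov's Construction with the Wick Product}\label{FedSec}

In a chart, the elements of the Fedosov algebra $\WL$ are formal power
series in $\nu$ and in the fibre coordinates $y^k,\cc y^l$ of $TM$,
with differential forms as coefficients. Those of form degree zero make
up $\W$. The word \emph{degree}, used alone, means the total degree, in
which $y^k$ and $\cc y^l$ count $1$, $\nu$ counts $2$, and forms count
$0$. The fibrewise Wick product
\begin{equation}\label{WickEq}
a\circ b=\sum_{p\ge0}\frac{\nu^p}{p!}\,
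\omega^{k_1\cc l_1}\cdots\omega^{k_p\cc l_p}\,
\frac{\partial^pa}{\partial y^{k_1}\cdots\partial y^{k_p}}\wedge
\frac{\partial^pb}{\partial\cc y^{l_1}\cdots\partial\cc y^{l_p}}
\end{equation}
is associative and respects the degree. Its super-commutators
$\ad(a)b=[a,b]$ are divisible by $\nu$, and scalar forms are central.

Let $\sigma$ be the projection onto the part free of fibre coordinates
and of form degree zero. Put
$\delta=\dd z^k\wedge\partial/\partial y^k+
\dd\cc z^l\wedge\partial/\partial\cc y^l$. On a $q$-form that is
homogeneous of order $p$ in the fibre coordinates put
$\delta^{-1}=\frac1{p+q}(y^ki_{Z_k}+\cc y^li_{\cc Z_l})$, with
$\delta^{-1}=0$ if $p+q=0$. Then
\begin{equation}\label{HodgeEq}
\delta\delta^{-1}+\delta^{-1}\delta+\sigma=\mathrm{id},\qquad
(\delta^{-1})^2=0 .
\end{equation}
The covariant exterior derivative $\nabla$ is a super-derivation of
$\circ$. Since $I$ is parallel, each $\nabla_X$ preserves the orders in
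$y$ and in $\cc y$ separately. With
\[
\theta=\omega_{k\cc l}\,(y^k\dd\cc z^l-\cc y^l\dd z^k),\qquad
R=\omega_{k\cc t}\,R^{\cc t}{}_{\cc l i\cc j}\;y^k\cc y^l\,
\dd z^i\wedge\dd\cc z^j ,
\]
where $R^{\cc t}{}_{\cc l i\cc j}$ is the curvature tensor, one has the
standard identities (cf.\ \cite[Prop.~4.1]{BW})
\begin{equation}\label{BasicEq}
\delta=\tfrac1\nu\ad(\theta),\quad
\theta\circ\theta=\nu\omega,\quad
\nabla\theta=0,\quad
\nabla^2=-\tfrac1\nu\ad(R),\quad
\nabla R=0 .
\end{equation}
They follow from $[y^k,\cc y^l]=\nu\omega^{k\cc l}$, from
$\nabla\omega=0$ and the vanishing of the torsion, and from the Bianchi
identity.

The next theorem defines the products we are concerned with. It is
Fedosov's, in the version of \cite{BW,Neu}, and is proved in
Appendix~\ref{FedApp}.

\begin{THEOREM}\label{FedThm}
Let $\Omega=O(\nu)$ be a formal series of closed two-forms, and let
$s\in\W$ have degree $\ge3$ and satisfy $\sigma(s)=0$.
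\begin{enumerate}
\item There is a unique one-form $r\in\WL$ of degree $\ge2$ with
\begin{equation}\label{rEq}
\delta r=\nabla r-\tfrac1\nu\,r\circ r+R+\Omega,\qquad\delta^{-1}r=s .
\end{equation}
It is computed degree by degree from
\begin{equation}\label{RecEq}
r=\delta s+\delta^{-1}\bigl(\nabla r-\tfrac1\nu\,r\circ r+R+\Omega\bigr).
\end{equation}
\item Put $D=-\delta+\nabla-\frac1\nu\ad(r)$. For each formal function
$f$ there is a unique $\tau(f)\in\W$ with $D\tau(f)=0$ and
$\sigma(\tau(f))=f$, and
$f\ast_{\Omega,s}g=\sigma(\tau(f)\circ\tau(g))$ is a star product.
\end{enumerate}
All of this is compatible with restriction to open subsets.
\end{THEOREM}

We record two reformulations, valid for any one-form $r$ of degree
$\ge2$. Put $\gamma=\theta+r$. By (\ref{BasicEq}) we have
$D=\nabla-\frac1\nu\ad(\gamma)$, and the first equation in (\ref{rEq})
becomes
\begin{equation}\label{CurvEq}
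\nabla\gamma-\tfrac1\nu\,\gamma\circ\gamma+R+\omega+\Omega=0 .
\end{equation}
Next, the operator
$N=\delta^{-1}(D+\delta)=\delta^{-1}(\nabla-\frac1\nu\ad(r))$ raises
the degree, and (\ref{HodgeEq}) reads
$b-Nb=\sigma(b)+\delta\delta^{-1}b-\delta^{-1}Db$. Therefore
\begin{equation}\label{GeomEq}
b=-\sum_{p\ge0}N^p\,\delta^{-1}Db\qquad\text{whenever}\quad
\sigma(b)=0\ \text{ and }\ \delta^{-1}b=0 .
\end{equation}

\section{The Characterizing Form of the Fedosov Products}\label{FormSec}

Let $\J\subset\WL$ consist of the series in which every monomial
contains some $y^k$ or some $\dd z^k$. Let $\Jb$ consist of those in
which every monomial contains some $\cc y^l$ or some $\dd\cc z^l$.
Formula (\ref{WickEq}) never differentiates its right factor with
respect to $y$, nor its left factor with respect to $\cc y$. So $\J$ is
a left ideal and $\Jb$ is a right ideal. Both are annihilated by
$\sigma$, and thus
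\begin{equation}\label{VanEq}
\sigma(a\circ b)=0\qquad\text{if }b\in\J\text{ or }a\in\Jb .
\end{equation}
Both are stable under $\nabla$, $\nabla_X$ and division by $\nu$ (where
this is possible). They are also stable under $\delta$ and
$\delta^{-1}$, which merely exchange $y^k$ with $\dd z^k$ and $\cc y^l$
with $\dd\cc z^l$. Both contain $\theta$, $R$ and all scalar
$(1,1)$-forms.

We call the data $(\Omega,s)$ of Theorem~\ref{FedThm} \emph{admissible}
if $\Omega\in\ZZ$ and $s\in\J\cap\Jb$. For example, $s=0$ is always
allowed. The condition on $s$ is the condition
$\pi_zs=\pi_{\cc z}s=0$ of \cite{Neu}. In this section we fix
admissible data and write $\ast=\ast_{\Omega,s}$.

\begin{LEMMA}\label{IdealLem}
We have $r\in\J\cap\Jb$. Moreover, for every local section $a$ of $\W$
and every local function $f$,
\[
\begin{array}{lcl}
Da\in\J&\Longrightarrow&f\ast\sigma(a)=\sigma(\tau(f)\circ a),\\[2pt]
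Da\in\Jb&\Longrightarrow&\sigma(a)\ast f=\sigma(a\circ\tau(f)).
\end{array}
\]
\end{LEMMA}
\begin{PROOF}
Let $\mathcal K$ be either $\J$ or $\Jb$. It is a subalgebra which
contains $s$, $R$ and $\Omega$ and is stable under the operations in
(\ref{RecEq}). Hence $r\in\mathcal K$ by induction on the degree, and
so $N\mathcal K\subset\mathcal K$. If $Da\in\mathcal K$, then
(\ref{GeomEq}) applies to $b=a-\tau(\sigma(a))$, for which $Db=Da$, and
gives $b\in\mathcal K$. Now use (\ref{VanEq}).
\end{PROOF}

\begin{PROPOSITION}\label{FormProp}
The star product $\ast$ is of Wick type. In every chart the momenta
$u_k$ for $\omega+\Omega$ satisfy
\begin{equation}\label{RightEq}
f\ast u_k=fu_k+\nu Z_kf .
\end{equation}
In particular $K(\ast)=\omega+\Omega$.
\end{PROPOSITION}
\begin{PROOF}
For holomorphic $h$ we have $Dh=\partial h\in\J$ and
$D\cc h=\cc\partial\cc h\in\Jb$. So Lemma~\ref{IdealLem} gives
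$f\ast h=fh$ and $\cc h\ast f=\cc hf$.

Write $\gamma=\gamma_k\,\dd z^k+\gamma_{\cc l}\,\dd\cc z^l$, and regard
each coefficient as a section of $\W$ over the chart. Since
$\gamma\in\J\cap\Jb$, we have $\gamma_{\cc l}\in\J$ and
$\gamma_k\in\Jb$. Evaluated on $(Z_k,\cc Z_l)$, equation (\ref{CurvEq})
says that
\[
(D\gamma_k)(\cc Z_l)
=\nabla_{\cc Z_l}\gamma_k-\tfrac1\nu[\gamma_{\cc l},\gamma_k]
=\nabla_{Z_k}\gamma_{\cc l}+R(Z_k,\cc Z_l)+\cc Z_lu_k .
\]
The first two terms on the right lie in $\J$. Thus the
$\dd\cc z$-components of $D(u_k-\gamma_k)$ lie in $\J$, which means
that $D(u_k-\gamma_k)\in\J$. As $\sigma(\gamma_k)=0$,
Lemma~\ref{IdealLem} yields
\[
f\ast u_k=fu_k-\sigma(\tau(f)\circ\gamma_k).
\]
On the other hand, $D\tau(f)=0$ gives
$\nu\nabla_{Z_k}\tau(f)=\gamma_k\circ\tau(f)-\tau(f)\circ\gamma_k$.
Applying $\sigma$ and (\ref{VanEq}) we get
$\nu Z_kf=-\sigma(\tau(f)\circ\gamma_k)$, which proves (\ref{RightEq}).
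For $f=z^j$, together with $u_k\ast z^j=u_kz^j$, this is (\ref{CCREq}).
\end{PROOF}

\section{Universality}\label{UnivSec}

To compare an arbitrary star product of Wick type with the Fedosov
products, we look at the first order in which they differ.

\begin{LEMMA}\label{DiffLem}
Let $\star$ and $\star'$ be star products of Wick type with
$\star-\star'=\nu^mB+O(\nu^{m+1})$ and $B\neq0$. Then $m\ge2$, and there
is a non-zero $\beta\in Z^{1,1}$ such that
\begin{equation}\label{BetaEq}
[f,g]_\star-[f,g]_{\star'}=\nu^m\beta(X_f,X_g)+O(\nu^{m+1}).
\end{equation}
\end{LEMMA}
\begin{PROOF}
Subtracting the two associativity laws gives, in order $\nu^m$,
\[
fB(g,h)-B(fg,h)+B(f,gh)-B(f,g)h=0 .
\]
Moreover, $B$ vanishes if its first argument is anti-holomorphic or its
second is holomorphic. In a chart, substitute $f=\cc z^l$, or
$h=z^k$, and then use the results with $g=z^k$, or $g=\cc z^l$. After
renaming the arguments this gives
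\begin{align*}
B(\cc z^lf,g)&=\cc z^lB(f,g),&
B(z^kf,g)&=z^kB(f,g)+fB(z^k,g),\\
B(f,z^kg)&=z^kB(f,g),&
B(f,\cc z^lg)&=\cc z^lB(f,g)+gB(f,\cc z^l).
\end{align*}
By the first line, the differential operator
$B(\,\cdot\,,g)-B(z^k,g)Z_k$ commutes with multiplication by all
coordinates. It annihilates $1$, hence all polynomials, so it is zero.
The second line treats the other argument in the same way, and we find
\[
B(f,g)=B(z^k,\cc z^l)\,Z_kf\,\cc Z_lg .
\]
Therefore $A(f,g)=B(f,g)-B(g,f)$ is a non-zero bivector field of type
$(1,1)$. By (\ref{PoissonEq}) it equals $\beta(X_f,X_g)$ for a unique
non-zero $(1,1)$-form $\beta$ on $M$, which is (\ref{BetaEq}). Both
commutators begin with $\nu\{f,g\}$, so $m\ge2$. Finally, subtracting
the Jacobi identities of the two commutators gives, in order
$\nu^{m+1}$,
\[
0=\sum_{\text{cyclic}}\bigl(\{f,A(g,h)\}+A(f,\{g,h\})\bigr)
=\dd\beta(X_f,X_g,X_h),
\]
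where we used $[X_g,X_h]=X_{\{g,h\}}$. Hence $\beta$ is closed.
\end{PROOF}

\begin{THEOREM}[Neumaier's universality theorem]\label{MainThm}
Let $(M,\omega,I)$ be a pseudo-K\"ahler manifold. For admissible data
$(\Omega,s)$ the Fedosov product $\ast_\Omega=\ast_{\Omega,s}$ is of
Wick type and does not depend on $s$. Every star product $\star$ of
Wick type is one of these products. The map
\[
\ZZ\ni\Omega\longmapsto\ast_\Omega\in
\{\text{star products of Wick type on }(M,\omega,I)\}
\]
is a bijection, and its inverse is $\star\mapsto K(\star)-\omega$.
\end{THEOREM}
\begin{PROOF}
Fix a star product $\star$ of Wick type. For $\Omega\in\ZZ$ define in
every chart
\[
E^j_k(\Omega)=[z^j,u_k]_\star-\nu\delta^j_k ,
\]
where $u_k$ are any momenta for $\omega+\Omega$. We need two formulas
for this defect.

Suppose first that $(\Omega,s)$ is admissible and
$\star\neq\ast_{\Omega,s}$. By Proposition~\ref{FormProp},
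$\ast_{\Omega,s}$ is of Wick type and
$\nu\delta^j_k=[z^j,u_k]_{\ast_{\Omega,s}}$. Let $m$ and $\beta$ be
given by Lemma~\ref{DiffLem} for $\star'=\ast_{\Omega,s}$. By
(\ref{PoissonEq}) and (\ref{MomEq}) we have
$X_{z^j}=\omega^{j\cc l}\cc Z_l$, and the $(1,0)$-part of $X_{u_k}$ is
$-Z_k+O(\nu)$. So (\ref{BetaEq}) gives
\begin{equation}\label{FirstEq}
E^j_k(\Omega)=\nu^m\,\omega^{j\cc l}\beta_{k\cc l}+O(\nu^{m+1}).
\end{equation}
As $\beta\ne0$, the lowest order occurring in $E(\Omega)$, taken over
all charts, is exactly $m$. In particular,
\begin{equation}\label{CritEq}
E(\Omega)=0\text{ in all charts}\quad\Longrightarrow\quad
\star=\ast_{\Omega,s}\text{ for every admissible }s .
\end{equation}

Secondly, let $\Omega,\Omega'\in\ZZ$ with
$\Omega'-\Omega=\nu^p\alpha+O(\nu^{p+1})$. We may choose momenta with
$u'_k-u_k=\nu^pv_k+O(\nu^{p+1})$, where $\cc Z_lv_k=\alpha_{k\cc l}$.
Since $\{z^j,v_k\}=\omega^{j\cc l}\alpha_{k\cc l}$, we obtain
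\begin{equation}\label{SecondEq}
E^j_k(\Omega')-E^j_k(\Omega)
=\nu^{p+1}\,\omega^{j\cc l}\alpha_{k\cc l}+O(\nu^{p+2}).
\end{equation}

Now start with $\Omega=0$. As long as $\star\ne\ast_{\Omega,0}$, take
$m\ge2$ and $\beta$ as in (\ref{FirstEq}) and replace $\Omega$ by
$\Omega-\nu^{m-1}\beta$, which again lies in $\ZZ$. By (\ref{FirstEq})
and (\ref{SecondEq}) the new defect is $O(\nu^{m+1})$ in all charts, so
$m$ increases at every step. If the process stops, then
$\star=\ast_{\Omega,0}$. Otherwise the forms converge $\nu$-adically to
some $\Omega\in\ZZ$. Then (\ref{SecondEq}) shows that $E(\Omega)=0$,
and $\star=\ast_{\Omega,0}$ by (\ref{CritEq}). This proves
surjectivity.

For $\star=\ast_{\Omega,0}$ we have $E(\Omega)=0$ by
Proposition~\ref{FormProp}, so (\ref{CritEq}) also shows that
$\ast_{\Omega,s}$ does not depend on $s$. Finally,
$K(\ast_\Omega)=\omega+\Omega$ gives both the injectivity and the
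formula for the inverse.
\end{PROOF}

Combining the theorem with Proposition~\ref{FormProp}, we recover the
classification that the earlier proofs draw on.

\begin{DEDUCTION}[Karabegov \cite{Kar96}]
Every star product $\star$ of Wick type has a characterizing form, and
the momenta for this form satisfy $f\star u_k=fu_k+\nu Z_kf$. The map
$\star\mapsto K(\star)$ is a bijection onto $\omega+\ZZ$.
\end{DEDUCTION}

\section*{Concluding Remarks and Outlook}

\begin{enumerate}
\item Positivity of the metric was never used, so
Theorem~\ref{MainThm} also applies to $(M,\omega,-I)$. The star
products of Wick type there are the star products of anti-Wick type on
$(M,\omega,I)$, and (\ref{WickEq}) becomes the fibrewise anti-Wick
product. The anti-Wick version of the theorem therefore needs no
separate argument.
\item In \cite[Thm.~4.9]{Neu} it is also shown that, when $s$ has no
term linear in the fibre coordinates, only admissible data lead to
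products of Wick type. This converse is neither part of the
universality theorem nor needed for it, and we have not reproved it.
\item Neumaier and Waldmann \cite{NW} carry the method of \cite{Neu}
over to deformations of holomorphic vector bundles. It would be natural
to try Lemma~\ref{IdealLem} in that setting as well.
\end{enumerate}

\appendix
\section{Fedosov's Existence Argument}\label{FedApp}

We prove Theorem~\ref{FedThm} by the method of \cite{Fed94,Fed96}.

\medskip
i.) By (\ref{HodgeEq}), any solution of (\ref{rEq}) satisfies
(\ref{RecEq}). Each homogeneous component of the right-hand side of
(\ref{RecEq}) involves only components of $r$ of lower degree. So
(\ref{RecEq}) has exactly one solution $r$ of degree $\ge2$, and this
solution satisfies $\delta^{-1}r=\delta^{-1}\delta s=s$. Put
$\gamma=\theta+r$ and
$F=\nabla\gamma-\frac1\nu\gamma\circ\gamma+R$. From (\ref{BasicEq}) and
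$[\gamma,\gamma\circ\gamma]=0$ we get
\[
D^2=-\tfrac1\nu\ad(F),\qquad
\nabla F=\tfrac1\nu[\gamma,R+\nabla\gamma]=\tfrac1\nu[\gamma,F].
\]
Thus $DF=0$. Since $\omega+\Omega$ is closed, the two-form
\[
G=F+\omega+\Omega=\nabla r-\tfrac1\nu\,r\circ r+R+\Omega-\delta r
\]
satisfies $DG=0$ too. By (\ref{RecEq}) and (\ref{HodgeEq}),
\[
\delta^{-1}G=r-\delta s-\delta^{-1}\delta r
=\delta(\delta^{-1}r-s)=0 .
\]
Now (\ref{GeomEq}) gives $G=0$, which is (\ref{rEq}). In particular $F$
is central and $D^2=0$.

\medskip
ii.) Uniqueness of $\tau(f)$ follows from (\ref{GeomEq}). For existence
put $\tau(f)=\sum_{p\ge0}N^pf$. Then $\sigma(\tau(f))=f$ and
$\tau(f)-N\tau(f)=f$, so the identity preceding (\ref{GeomEq}) gives
$\delta^{-1}D\tau(f)=0$. Applying (\ref{GeomEq}) to $b=D\tau(f)$ and
using $D^2=0$, we get $D\tau(f)=0$. The kernel of the super-derivation
$D$ is a subalgebra, so $\ast_{\Omega,s}$ is associative. For
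$f\in C^\infty(M)$ each homogeneous component of $\tau(f)$ is a
differential operator applied to $f$, and
$\tau(f)=f+y^kZ_kf+\cc y^l\cc Z_lf$ up to terms of degree $\ge2$. Hence
the product is bidifferential, and
\[
f\ast_{\Omega,s}g=fg+\nu\,\omega^{k\cc l}Z_kf\,\cc Z_lg+O(\nu^2).
\]
So it is a star product. All the operators involved are local, which
gives the last assertion of the theorem.\hspace*{\fill}$\square$

\begin{thebibliography}{99}

\bibitem{BFFLS}
{\sc Bayen, F., Flato, M., Fr\o nsdal, C., Lichnerowicz, A.,
Sternheimer, D.:} {\it Deformation Theory and Quantization.} Ann. Phys.
{\bf 111}, 61--151 (1978).

\bibitem{BCG}
{\sc Bertelson, M., Cahen, M., Gutt, S.:} {\it Equivalence of star
products.} Class. Quant. Grav. {\bf 14}, A93--A107 (1997).

\bibitem{BW}
{\sc Bordemann, M., Waldmann, S.:} {\it A Fedosov Star Product of Wick
Type for K\"ahler Manifolds.} Lett. Math. Phys. {\bf 41}, 243--253
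(1997).

\bibitem{CLL}
{\sc Chan, K., Leung, N. C., Li, Q.:} {\it Kapranov's $L_\infty$
structures, Fedosov's star products, and one-loop exact BV
quantizations on K\"ahler manifolds.} arXiv:2008.07057 (2020).

\bibitem{Fed94}
{\sc Fedosov, B. V.:} {\it A Simple Geometrical Construction of
Deformation Quantization.} J. Diff. Geom. {\bf 40}, 213--238 (1994).

\bibitem{Fed96}
{\sc Fedosov, B. V.:} {\it Deformation Quantization and Index Theory.}
Akademie Verlag, Berlin (1996).

\bibitem{GR}
{\sc Gutt, S., Rawnsley, J.:} {\it Equivalence of star products on a
symplectic manifold; an introduction to Deligne's \v{C}ech cohomology
classes.} J. Geom. Phys. {\bf 29}, 347--392 (1999).

\bibitem{Kar96}
{\sc Karabegov, A. V.:} {\it Deformation Quantizations with Separation
of Variables on a K\"ahler Manifold.} Commun. Math. Phys. {\bf 180},
745--755 (1996).

\bibitem{Kar99}
{\sc Karabegov, A. V.:} {\it On Fedosov's approach to Deformation
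Quantization with Separation of Variables.} In: Conf\'erence Mosh\'e
Flato 1999, Vol.~II, Kluwer, Dordrecht, 167--176 (2000).
arXiv:math/9903031.

\bibitem{Neu}
{\sc Neumaier, N.:} {\it Universality of Fedosov's Construction for
Star Products of Wick Type on Pseudo-K\"ahler Manifolds.}
arXiv:math/0204031 (2002).

\bibitem{NW}
{\sc Neumaier, N., Waldmann, S.:} {\it Morita equivalence bimodules for
Wick type star products.} arXiv:math/0207162 (2002).

\bibitem{Pol}
{\sc Pol'shin, S. A.:} {\it A cohomological construction of modules
over Fedosov deformation quantization algebra.} arXiv:0708.2626 (2007).

\end{thebibliography}
\end{document}
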